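# Min-Sum-Radii on unweighted graphs is solvable in polynomial time

Claude

*Autonomous unpublished manuscript*

## Abstract

The Min-Sum-Radii problem asks for at most $k$ balls of smallest total radius that cover a metric space. Whether it can be solved in polynomial time on unweighted graphs has been open for more than a decade. We prove that it can, deterministically and even with outliers. More generally, we solve it in time $n^{O(1+\log W)}$ on graphs with edge lengths in $[1,W]$, and this exponent is optimal up to a constant factor under the ETH. If centres may lie on edges, the algorithm is polynomial for arbitrary lengths. The proof rests on the fact that the radii of an optimal clustering satisfy a multipacking inequality.

## 1. Introduction

### 1.1 Min-Sum-Radii, broadcast domination and multipacking

Let $G=(V,E)$ be a connected simple graph on $n\ge2$ vertices with positive rational edge lengths, and let $d$ be its shortest-path metric. We scale the lengths so that the smallest is $1$, and we write $W$ for the largest. The graph is *unweighted* if $W=1$. Put $N_r[c]=\{u\in V:d(c,u)\le r\}$. A *ball* is a pair $b=(c,r)$ with centre $c$ and radius $r(b)=r$. We also use $b$ for the set $N_r[c]$.

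> **Min-Sum-Radii (MSR) problem**
>
> **Input:** A graph $G$ and integers $1\le k\le n$ and $z\ge 0$.
>
> **Output:** At most $k$ balls centred at vertices that leave at most $z$ vertices uncovered and have minimum total radius.

The classical problem is the case $z=0$. In **Absolute MSR**, each edge is regarded as a segment, and any point of it may be a centre. Only vertices have to be covered.

Gibson, Kanade, Krohn, Pirwani and Varadarajan [8] proved that MSR is NP-hard on weighted planar graphs. They also gave a randomized exact algorithm with running time $n^{O(\log n\log\Delta)}$, where $\Delta$ is the ratio of the largest distance to the smallest positive distance. Banerjee, Bartal, Gottlieb and Hovav improved this bound.

**Theorem 1.1 ([2]; see also [10]).** *MSR with $z=0$ can be solved in time $n^{O(\log n\log\log n+\log\Delta)}$.*

An unweighted graph has $\Delta<n$, so this case is unlikely to be NP-hard. Yet the bound above is only $n^{O(\log n\log\log n)}$.

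The unweighted case is close to *broadcast domination*, where any number of balls may be used but all radii must be positive. Heggernes and Lokshtanov [12] solved that problem in polynomial time by showing that the balls of some optimal solution are arranged in a path or a cycle. Behsaz and Salavatipour obtained the corresponding result for MSR.

**Theorem 1.2 ([4]).** *MSR with $z=0$ can be solved in polynomial time on unweighted graphs if balls of radius zero are forbidden.*

Balls of radius zero destroy the path structure, since the remaining balls may then lie anywhere in the graph. The unrestricted question has remained open. Kumar, Müller, Ordyniak and Schmidt [14] returned to it in 2026 without resolving it. Polynomial algorithms are known in other settings, including Euclidean spaces of fixed dimension when costs can be compared efficiently [9], and perturbation-stable instances [16].

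The dual of broadcast domination is *multipacking*, introduced by Teshima [17]. A multipacking is a set $M\subseteq V$ with $|N_R[v]\cap M|\le R$ for all vertices $v$ and integers $R\ge1$. Islam [13] constructs large multipackings by spacing vertices along radial shortest paths, and compares them with a single ball that covers the graph. The balls of an optimal clustering show a similar pattern. Their radial paths obey the multipacking inequality up to a constant factor, however many balls have radius zero.

### 1.2 Contributions

Our main result answers the open question.

**Theorem 1.3.** *MSR can be solved in deterministic polynomial time on unweighted graphs.*

It is a special case of a bound that depends on the edge lengths and not on the diameter. Throughout, running times omit a factor polynomial in the bit length of the input.

**Theorem 1.4.** *MSR can be solved deterministically in time $n^{O(1+\log W)}$.*

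Every finite metric is the metric of a complete graph with $W=\Delta$. Hence the term $\log n\log\log n$ in Theorem 1.1 can be removed.

**Corollary 1.5.** *MSR can be solved deterministically in time $n^{O(1+\log\Delta)}$ in every finite metric space.*

The hardness of the weighted problem disappears when centres can move along edges.

**Theorem 1.6.** *Absolute MSR can be solved in deterministic polynomial time for arbitrary edge lengths.*

The exponent in Theorem 1.4 has the right order. This is essentially due to Gadekar [7], and we include a short proof only to make the dependence on $W$ explicit.

**Proposition 1.7.** *Assuming the Exponential Time Hypothesis (ETH), MSR cannot be solved in time $f(W)\,n^{o(\log W)}$ for any computable function $f$.*

The polynomials in Theorems 1.3 and 1.6 have very large degree, and we have not tried to reduce it.

### 1.3 Overview

Section 2 fixes a list of candidate balls and one optimal solution. Section 3 proves the multipacking inequality. It implies that every neighbourhood can be enlarged so that few optimal balls cross its boundary. Section 4 constructs polynomially many partitions, one of which cuts only a constant number of the relevant optimal balls. Section 5 combines these facts in a dynamic program. Section 6 proves Proposition 1.7, and Section 7 lists open questions.

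## 2. Preliminaries

We treat the two problems together. An *allowed centre* is a vertex in MSR, and any point of an edge in Absolute MSR. For a family $X$ of balls, $\operatorname{cost}(X)$ is the sum of its radii and $\bigcup X$ is the set of vertices it covers. Any two vertices of a ball $b$ are at distance at most $2r(b)$. We write $d(v,b)=\min_{u\in b}d(v,u)$.

Let $\mathcal B$ consist of the balls $(c,d(c,u))$ with $c,u\in V$. In Absolute MSR we add further balls. For each edge $xy$ of length $\ell$ and each ordered pair $u,u'\in V$, solve
$$s+d(x,u)=\ell-s+d(y,u').$$
If $0\le s\le \ell$, add the ball of radius $s+d(x,u)$ centred at position $s$ from $x$ on this edge. Put $L=|\mathcal B|$. Then $n\le L=O(n^4)$, and every ball of $\mathcal B$ is nonempty.

**Observation 2.1.** *If $c$ is an allowed centre and $N_r[c]\neq\emptyset$, then $N_r[c]$ is contained in a ball of $\mathcal B$ of radius at most $r$.*

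*Proof.* If $c$ is a vertex, lower $r$ to the largest distance from $c$ to a vertex of $N_r[c]$.

Otherwise $c$ lies on an edge $xy$ of length $\ell$. Divide $N_r[c]$ into two classes, according to whether a fixed shortest path from $c$ leaves the edge through $x$ or through $y$. If one class is empty, move the centre to the other endpoint. If not, let $u$ be farthest from $x$ in the first class, and let $u'$ be farthest from $y$ in the second. The centre at position $s$ covers both classes with radius
$$\max\{s+d(x,u),\ \ell-s+d(y,u')\}.$$
The minimum of this expression over $[0,\ell]$ is at most $r$. It is attained at an endpoint or where the two terms agree. ∎

We may therefore use only balls from $\mathcal B$. Number them $b_1,\dots,b_L$ and define
$$\operatorname{key}(X)=\Big(\operatorname{cost}(X),\ \sum_{b_i\in X}2^i\Big).$$
Keys are compared lexicographically. Different families have different keys. Moreover $\operatorname{key}(X\cup Y)\le \operatorname{key}(X)+\operatorname{key}(Y)$, with equality when $X\cap Y=\emptyset$.

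A family is *feasible* if it has at most $k$ balls and leaves at most $z$ vertices uncovered. From now on, **$O$ is the feasible subfamily of $\mathcal B$ with least key**. It is an optimal solution.

For $Q\subseteq V$, let $O[Q]$ be the family of balls of $O$ contained in $Q$. We say that $Q$ *splits* a ball if the ball meets both $Q$ and $V\setminus Q$. A partition of $V$ *cuts* a ball if no part contains it.

The next lemma shows that $O[Q]$ is determined by the balls that $Q$ splits and by two integers.

**Lemma 2.2.** *Let $Q\subseteq V$, let $S$ be the family of balls of $O$ split by $Q$, and put $U=Q\setminus\bigcup S$. Let $k'=|O[Q]|$ and $z'=|Q\setminus\bigcup O|$. Then $O[Q]$ is the family of least key among all $X\subseteq\mathcal B$ satisfying*
$$|X|\le k'\qquad\text{and}\qquad \Big|U\setminus\bigcup X\Big|\le z'. \tag{1}$$

*Proof.* A ball of $O$ that meets $U$ is contained in $Q$, so $O[Q]$ satisfies (1).

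Let $X$ satisfy (1), and put $O'=(O\setminus O[Q])\cup X$. This family has at most $k$ balls. Outside $Q$ it covers everything that $O$ covers, and inside $Q$ it misses at most $z'$ vertices. Hence it is feasible, and
$$\operatorname{key}(O)\le\operatorname{key}(O')\le\operatorname{key}(O\setminus O[Q])+\operatorname{key}(X).$$
It follows that $\operatorname{key}(O[Q])\le\operatorname{key}(X)$. ∎

## 3. A multipacking inequality for optimal clusterings

We begin with the standard comparison with a single ball. Related exchange arguments appear in [8, 10], and Ravichandran and Reyzin [16] use one to obtain linear growth in stable instances.

**Lemma 3.1.** *For every allowed centre $c$ and every $t\ge0$, we have $\operatorname{cost}(O[N_t[c]])\le t$.*

*Proof.* Otherwise, replace these balls by the single ball from Observation 2.1. The result is feasible and cheaper. ∎

Next we slide a centre along a shortest path. This adapts the merging of balls in [12], and the conclusion resembles the Euclidean packing argument of [9]. Put $\omega=W$ for MSR and $\omega=0$ for Absolute MSR.

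**Lemma 3.2.** *Let $v\in V$ and $R>0$. At most two balls of $O$ with radius greater than $\max\{\omega,2R\}$ meet $N_R[v]$.*

*Proof.* Consider three balls $(c_i,r_i)$ of $O$ that meet $N_R[v]$, where $r_1\ge r_2\ge r_3$. Then $d(c_1,v)\le r_1+R$.

If $d(c_1,v)<r_2$, put $c=v$. Otherwise, let $c$ be the first allowed centre on a shortest path from $c_1$ to $v$ with $d(c_1,c)\ge r_2$. In both cases,
$$d(c_1,c)\le r_2+\omega\qquad\text{and}\qquad d(c,v)\le r_1-r_2+R.$$
The first ball lies in $N_{r_1+r_2+\omega}[c]$. The other two lie in $N_{R+2r_2}[v]$, which is contained in $N_{r_1+r_2+2R}[c]$. Lemma 3.1 gives
$$r_1+r_2+r_3\le r_1+r_2+\max\{\omega,2R\}.$$
Thus $r_3\le\max\{\omega,2R\}$. ∎

Put $\kappa=12+5\lfloor\log_2W\rfloor$ for MSR and $\kappa=7$ for Absolute MSR.

**Theorem 3.3 (Multipacking inequality).** *For every $v\in V$ and $R>0$,*
$$\sum_{b\in O:\ b\cap N_R[v]\ne\emptyset}\min\{r(b),R\}\le\kappa R.$$

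*Proof.* We divide the balls in the sum by radius.

***Case 1:*** $r(b)\le2R$. These balls lie in $N_{5R}[v]$. By Lemma 3.1 they contribute at most $5R$.

***Case 2:*** $r(b)>\max\{\omega,2R\}$. By Lemma 3.2 these balls contribute at most $2R$.

***Case 3:*** $2R<r(b)\le\omega$. This occurs only in MSR, where every positive radius in $\mathcal B$ is at least $1$. Group these balls by the integer $i$ with $2^i\le r(b)<2^{i+1}$. There are at most $1+\lfloor\log_2W\rfloor$ groups. If group $i$ is nonempty, then $R<2^i$, so its balls lie in $N_{5\cdot2^i}[v]$. By Lemma 3.1 the group has at most five balls, and it contributes at most $5R$.

Adding the contributions proves the inequality. ∎

To see the connection with multipackings, suppose that $G$ is unweighted. In each ball $b\in O$, take a shortest path of length $r(b)$ from the centre, and add weight $1/36$ to each of its other vertices. Such a path meets $N_R[v]$ in at most $2R+1$ vertices. Hence, for every integer $R\ge1$, the weight in $N_R[v]$ is at most $3\kappa R/36=R$. These weights form a fractional multipacking.

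**Corollary 3.4.** *For every $v\in V$ and $R>0$, there is a number $t\in\{d(v,u):u\in V\}$ such that $t\le2R$, $N_R[v]\subseteq N_t[v]$, and $N_t[v]$ splits at most $4\kappa$ balls of $O$.*

*Proof.* Choose $\theta$ uniformly in $[R,2R]$. The set $N_\theta[v]$ can split a ball $b$ only if $b$ meets $N_{2R}[v]$. The values of $\theta$ for which it does form an interval of length at most $2r(b)$. So $b$ is split with probability at most $2\min\{r(b),2R\}/R$.

By Theorem 3.3 with radius $2R$, the expected number of split balls is at most $4\kappa$. Fix a value of $\theta$ that splits at most this many, and let $t$ be the largest distance $d(v,u)$ not exceeding $\theta$. ∎

## 4. Partitions that cut a bounded number of balls

The random partitions of [8] cut $O(\log n)$ optimal balls in expectation, and guessing those balls takes quasi-polynomial time. Here we show that one partition from a polynomial list cuts only a constant number.

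**Theorem 4.1.** *For every rational $t>0$, a list $\Pi(t)$ of partitions of $V$ with the following properties can be computed deterministically in time $L^{O(1)}$.*

*(i) Every part of every partition lies in $N_{t/3}[u]$ for some vertex $u$.*

*(ii) For every $X\subseteq\mathcal B$ with $\operatorname{cost}(X)\le t$, some partition in $\Pi(t)$ cuts at most $1352$ balls of $X$.*

The construction uses region growing [1], reweighting as in [5], and geometrically distributed radii as in [3]. The probability that a whole set of edges survives a random decomposition has been studied in [11]. To obtain a deterministic list, we find a large product set of successful choices and apply a theorem of Linial, Luby, Saks and Zuckerman.

**Theorem 4.2 ([15]).** *Given positive integers $m,q$ and $\varepsilon\in(0,1)$, one can deterministically construct, in time polynomial in $mq/\varepsilon$, a subset of $\{1,\dots,m\}^q$ that meets every product set $A_1\times\dots\times A_q\subseteq\{1,\dots,m\}^q$ of size at least $\varepsilon m^q$.*

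In this section we put
$$\lambda=\lceil\log_2L\rceil,\qquad h=4\lambda,\qquad \delta=\frac{t}{6h}.$$

### 4.1 Carvings with small exposure

A *carving* is a sequence $(v_1,j_1),\dots,(v_q,j_q)$ with $q\le n$, $v_i\in V$ and $j_i\in\{0,\dots,h\}$, such that the sets $N_{j_i\delta}[v_i]$ cover $V$. For $b\in\mathcal B$, define
$$\ell_i(b)=\min\{\lceil d(v_i,b)/\delta\rceil,\,2h\},\qquad \varphi_i(b)=4^{-\max\{\ell_i(b)-j_i,\,0\}}.$$
The ball $b$ meets $N_{j_i\delta}[v_i]$ exactly when $\ell_i(b)\le j_i$. Let $i(b)$ be the first index for which this happens. The *exposure* of $b$ is
$$\eta(b)=\sum_{i\le i(b)}\varphi_i(b)\le n.$$
It measures how often the carving comes near $b$ up to the step that reaches it.

**Lemma 4.3.** *In time $L^{O(1)}$ one can compute $n\lambda$ carvings over which every $b\in\mathcal B$ has average exposure at most $4$.*

*Proof.* We first construct one carving for given weights.

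**Claim 4.3.1.** Given weights $y(b)\ge1$ on $\mathcal B$ with sum at most $2^h$, one can compute a carving with $\sum_b y(b)\eta(b)\le2\sum_b y(b)$.

*Proof.* At step $i$, choose a vertex $v_i$ outside the sets already selected, and stop if there is none. Call a ball *untouched* if it misses all these sets. Let $Y(j)$ be the total weight of the untouched balls with $\ell_i(b)\le j$. The ball $(v_i,0)$ is untouched, so $Y(0)\ge1$.

Choose an integer $j_i\ge0$ that maximizes $2^{-j}Y(j)$. This quantity is less than $1$ for $j>h$, so $j_i\le h$. Maximality gives $Y(j_i+s)\le2^sY(j_i)$ for all integers $s\ge0$. Hence step $i$ contributes at most
$$\sum_{s\ge0}4^{-s}Y(j_i+s)\le2Y(j_i)$$
to $\sum_b y(b)\eta(b)$. Since $Y(j_i)$ is the weight of the balls with $i(b)=i$, summing over the steps proves the claim. ◁

Start with all weights equal to $1$ and perform $n\lambda$ rounds. In each round, apply the claim and multiply each $y(b)$ by $1+\eta(b)/n$. The total weight grows by a factor of at most $1+2/n$ per round. It therefore never exceeds $Le^{2\lambda}\le2^h$, and the claim remains applicable.

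Let $H(b)$ be the sum of the exposures of $b$ over all rounds. Since $1+x\ge2^x$ on $[0,1]$, the final weight of $b$ is at least $2^{H(b)/n}$. Thus $H(b)\le nh=4n\lambda$. All weights have polynomial bit length. ∎

### 4.2 Proof of Theorem 4.1

An *offset* is a multiple of $1/L$ in $[0,h)$. For $w\in\{0,\dots,h-1\}$, *window $w$* consists of the $L$ offsets in $[w,w+1)$. Given a carving, put
$$D_i(x)=N_{(j_i+x)\delta}[v_i].$$
Offsets $x_1,\dots,x_q$ define a partition of $V$ whose parts are the nonempty sets
$$D_i(x_i)\setminus\bigcup_{i'<i}D_{i'}(x_{i'}).$$
Since $(j_i+x_i)\delta<2h\delta=t/3$, every such partition satisfies (i).

Take an alphabet in which each offset of window $w$ is represented by $4^{h-1-w}$ letters. Its size is $m=L(4^h-1)/3$. Let $\mu(A)$ be the fraction of letters that represent a set $A$ of offsets. For $x$ in window $w$,
$$\frac34\cdot\frac{4^{-w}}L\le\mu(\{x\})\le\frac{4^{-w}}L. \tag{2}$$

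Put $\varepsilon=m^{-52}2^{-728h}$. Both $m$ and $1/\varepsilon$ are $L^{O(1)}$. For each carving from Lemma 4.3, apply Theorem 4.2 and read each resulting word as a sequence of offsets. Let $\Pi(t)$ be the list of partitions obtained in this way. It remains to prove (ii).

Fix $X\subseteq\mathcal B$ with $\operatorname{cost}(X)\le t$. Put $a(b)=2r(b)/\delta+1/L$, and extend $a$ additively to families. Then
$$a(X)\le12h+1\le13h.$$
By Lemma 4.3, one of the carvings satisfies
$$\sum_{b\in X}a(b)\eta(b)\le4a(X)\le52h. \tag{3}$$
We work with this carving.

**Claim 4.1.1.** For each $i$ and $b$, there are at most $La(b)$ offsets $x$ such that $D_i(x)$ splits $b$. Their total $\mu$-measure is at most $4a(b)\varphi_i(b)$.

*Proof.* These offsets lie in an interval of length at most $2r(b)/\delta$, which gives the first bound. If one of them lies in window $w$, then $d(v_i,b)<(j_i+w+1)\delta$. Thus $\ell_i(b)-j_i\le w+1$, and so $4^{-w}\le4\varphi_i(b)$. The second bound follows from (2). ◁

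We now define families $X=X_1\supseteq X_2\supseteq\cdots$ and sets $A_1,\dots,A_q$ of offsets. They are used only in the analysis.

At step $i$, an offset $x$ is *clean* if $D_i(x)$ splits no ball of $X_i$. A window is *blocked* if more than half of its offsets are not clean. Let $w_i$ be the first unblocked window among $0,\dots,h/2-1$. If all of them are blocked, put $w_i=h/2$. Define
$$X_{i+1}=\{b\in X_i:\ b\cap D_i(w_i)=\emptyset\}.$$

***Case 1:*** $w_i=0$. Let $A_i$ consist of all clean offsets.

***Case 2:*** $0<w_i<h/2$. Let $A_i$ consist of the clean offsets in window $w_i$.

***Case 3:*** $w_i=h/2$. There are $Lh/2$ offsets $x\ge h/2$. By Claim 4.1.1, the sets $D_i(x)$ for these offsets split on average at most $La(X)/(Lh/2)\le26$ balls of $X_i$. Let $A_i$ consist of one such offset that splits at most $26$.

In all three cases, every offset in $A_i$ is at least $w_i$.

**Claim 4.1.2.** We have $\sum_iw_i\le26h$. In particular, Case 3 occurs at most $52$ times.

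*Proof.* At step $i$, the windows before $w_i$ contain at least $Lw_i/2$ offsets that are not clean. For each such offset $x$, the set $D_i(x)$ splits a ball of $X_i$. That ball meets $D_i(w_i)$, so it belongs to $X_i\setminus X_{i+1}$. Claim 4.1.1 gives
$$w_i/2\le a(X_i\setminus X_{i+1}).$$
Summing over $i$ yields $\sum_iw_i\le2a(X)\le26h$. ◁

**Claim 4.1.3.** If $x_i\in A_i$ for all $i$, then the resulting partition cuts at most $1352$ balls of $X$.

*Proof.* Suppose that $b\in X$ is cut, and let $i$ be the first index such that $D_i(x_i)$ meets $b$. Then $D_i(x_i)$ splits $b$, since otherwise $b$ would lie in the $i$-th part.

For each $i'<i$, the ball $b$ misses $D_{i'}(x_{i'})\supseteq D_{i'}(w_{i'})$. Hence $b\in X_i$. So $x_i$ is not clean, and step $i$ belongs to Case 3. There are at most $52$ such steps, and each accounts for at most $26$ balls. ◁

**Claim 4.1.4.** We have $\prod_i\mu(A_i)\ge\varepsilon$.

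*Proof.* In Case 3, $\mu(A_i)\ge1/m$. These steps contribute a factor of at least $m^{-52}$.

In Case 2, (2) gives $\mu(A_i)\ge\frac38\,4^{-w_i}\ge16^{-w_i}$. By Claim 4.1.2, these steps contribute a factor of at least $2^{-104h}$.

In Case 1, write $\mu(A_i)=1-\xi_i$. Window $0$ is unblocked, so $\xi_i\le5/8$ by (2). The inequality $1-\xi\ge8^{-\xi}$ holds at $0$ and at $5/8$, and hence between them by convexity.

A ball $b\in X_i$ misses $D_{i'}(0)$ for all $i'<i$, so $i\le i(b)$. Summing over the steps of Case 1 and using Claim 4.1.1 and (3), we obtain
$$\sum_i\xi_i\le\sum_{i=1}^q\sum_{b\in X_i}4a(b)\varphi_i(b)\le4\sum_{b\in X}a(b)\eta(b)\le208h.$$
These steps therefore contribute a factor of at least $8^{-208h}=2^{-624h}$. The product of the three bounds is $\varepsilon$. ◁

By Claim 4.1.4 and Theorem 4.2, one of the words used for this carving represents a sequence in $A_1\times\dots\times A_q$. Claim 4.1.3 now gives (ii). ∎

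## 5. Algorithm to find an optimal clustering

As in [8, 9], a subproblem records the optimal balls that cross its boundary. Our subproblems, however, are always neighbourhoods $N_t[v]$. To find the optimum inside a part of a partition, we read it from a previously solved neighbourhood that contains the part. Lemma 2.2 makes the answers from overlapping neighbourhoods consistent. Thus no subproblem has to remember earlier partitions.

A *state* is a tuple $\sigma=(v,t,S,k',z')$, where
$$v\in V,\quad t\in\{d(v,u):u\in V\},\quad S\subseteq\mathcal B,\quad |S|\le4\kappa,\quad k',z'\in\{0,\dots,n\}.$$
We call $t$ its *radius*, and we put $Q=N_t[v]$ and $U=Q\setminus\bigcup S$. A family $X\subseteq\mathcal B$ is *admissible* for $\sigma$ if it satisfies (1).

The state is *genuine* if $S$ is exactly the family of balls of $O$ split by $Q$, $k'=|O[Q]|$, and $z'=|Q\setminus\bigcup O|$. The algorithm does not know which states are genuine. It stores a family $T(\sigma)$ for every state.

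> **Algorithm 1: Optimal clustering**
>
> Process the states $\sigma=(v,t,S,k',z')$ in order of increasing radius.
>
> 1. If $t=0$, put $T(\sigma)=\emptyset$ when $k'=0$, and $T(\sigma)=\{(v,0)\}$ otherwise.
> 2. If $t>0$, consider each partition $\mathcal P\in\Pi(t)$ and each family $F\subseteq\mathcal B$ of at most $1352$ balls, all cut by $\mathcal P$.
>    - For a part $P\in\mathcal P$, a *patch* for $P$ is a family $\{b\in T(\sigma'):b\subseteq P\cap Q\}$, where $\sigma'$ is any state of radius less than $t$.
>    - Among the families $F\cup\bigcup_{P\in\mathcal P}X_P$, where each $X_P$ is a patch for $P$, find the admissible one of least key, if one exists.
>
>    Let $T(\sigma)$ be the family of least key found over all $\mathcal P$ and $F$. If none was found, put $T(\sigma)=\emptyset$.
>
> Return a cheapest feasible family among all stored families.

**Lemma 5.1.** *If $\sigma=(v,t,S,k',z')$ is genuine, then $T(\sigma)=O[N_t[v]]$.*

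*Proof.* We use induction on the radius. If $t=0$, then $O[\{v\}]$ has cost zero by Lemma 3.1. It is therefore empty or equal to $\{(v,0)\}$, and Step 1 stores it.

Let $t>0$ and $Q=N_t[v]$. By Lemma 3.1, $\operatorname{cost}(O[Q])\le t$. By Theorem 4.1, some $\mathcal P\in\Pi(t)$ cuts at most $1352$ balls of $O[Q]$. Let $F$ be the family of these balls.

**Claim 5.1.1.** For every $P\in\mathcal P$, the family $O[P\cap Q]$ is a patch for $P$.

*Proof.* Choose a vertex $u$ with $P\subseteq N_{t/3}[u]$. Corollary 3.4 gives a distance $t'\le2t/3<t$ from $u$ such that $N_{t'}[u]$ contains $P$ and splits at most $4\kappa$ balls of $O$. Hence there is a genuine state $\sigma'$ with vertex $u$ and radius $t'$. By induction, $T(\sigma')=O[N_{t'}[u]]$. The balls of this family that lie in $P\cap Q$ are exactly those of $O[P\cap Q]$. ◁

Consequently Step 2 considers the family
$$O[Q]=F\cup\bigcup_{P\in\mathcal P}O[P\cap Q].$$
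By Lemma 2.2, this family is admissible and has a smaller key than every other admissible family. So it is stored. ∎

**Lemma 5.2.** *Algorithm 1 runs in time $L^{O(\kappa)}$.*

*Proof.* There are at most $n^2(n+1)^2(L+1)^{4\kappa}$ states. This also bounds the number of patches for any part. For each state, there are $L^{O(1)}$ choices of $\mathcal P$ and $F$.

Fix such a choice. A ball of $X_P$ is a nonempty subset of $P$, while a ball of $F$ lies in no part. Hence $F$ and the families $X_P$ are pairwise disjoint, so their sizes and keys add. The number of uncovered vertices of $U$ is
$$\sum_{P\in\mathcal P}\Big|(P\cap U)\setminus\Big(\bigcup F\cup\bigcup X_P\Big)\Big|,$$
and each term depends on only one patch.

We can therefore process the parts one at a time. For each pair consisting of a number of balls up to $k'$ and a number of uncovered vertices up to $z'$, we keep the partial choice of least key. This knapsack computation is polynomial in $L$ and in the number of patches. ∎

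We can now prove the main results.

**Theorem 1.4.** *MSR can be solved deterministically in time $n^{O(1+\log W)}$.*

**Theorem 1.6.** *Absolute MSR can be solved in deterministic polynomial time for arbitrary edge lengths.*

*Proof of Theorems 1.4 and 1.6.* Fix a vertex $v$ and let $t=\max_ud(v,u)$. The set $N_t[v]=V$ splits no ball, so there is a genuine state with this vertex and radius. By Lemma 5.1 it stores $O$. Hence Algorithm 1 returns an optimal solution.

The running times follow from Lemma 5.2 and $L=O(n^4)$, since $\kappa=12+5\lfloor\log_2W\rfloor$ for MSR and $\kappa=7$ for Absolute MSR. ∎

Taking $W=1$ settles the unweighted case.

**Theorem 1.3.** *MSR can be solved in deterministic polynomial time on unweighted graphs.*

## 6. Lower bound under the ETH

The Hitting Set problem asks whether at most $k$ elements of a universe $A$ meet every member of a family $\mathcal F$. Under the ETH, it cannot be solved in time $f(k)(|A|+|\mathcal F|)^{o(k)}$ for any computable $f$ [6]. The reduction below uses geometrically increasing radii, following [7, 8].

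**Proposition 1.7.** *Assuming the ETH, MSR cannot be solved in time $f(W)\,n^{o(\log W)}$ for any computable function $f$.*

*Proof.* We may assume that $\mathcal F$ and its members are nonempty. Create a vertex for each member of $\mathcal F$. For $1\le i\le k$, put $R_i=2^{i-1}$, and create a copy $A_i$ of $A$ together with $k+1$ *anchors* of level $i$. Using edges of length $R_i$, join each vertex of $A_i$ to the other vertices of $A_i$, to all anchors of level $i$, and to the sets that contain its element. Then $W=2^{k-1}$.

**Claim 1.7.1.** There is a hitting set of size at most $k$ if and only if at most $k$ balls of total radius at most $2^k-1$ cover the graph.

*Proof.* Given a hitting set $a_1,\dots,a_k$, with repetitions allowed, take the ball of radius $R_i$ at the copy of $a_i$ in $A_i$ for each $i$.

Conversely, take such a cover. We show, for $i=k,\dots,1$, that it contains a ball centred in $A_i$ with radius at least $R_i$. Suppose that these balls have been found for all $i'>i$. The budget exceeds $\sum_{i'>i}R_{i'}$ by $2R_i-1$. So the ball found for $i'$ has radius less than $R_{i'}+2R_i$, and it contains no anchor of level $i$. Every other ball has radius less than $2R_i$.

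Some ball contains two anchors of level $i$. A vertex outside $A_i$ is at distance at least $2R_i$ from each such anchor other than itself. Hence this ball is centred in $A_i$, and its radius is at least $R_i$.

The budget now forces all $k$ radii to equal the corresponding $R_i$. Each ball covers only those members of $\mathcal F$ that contain the element at its centre. These elements form a hitting set. ◁

An algorithm as in the statement would thus solve Hitting Set in time $f'(k)(|A|+|\mathcal F|)^{o(k)}$ for some computable $f'$, contradicting the ETH. ∎

## 7. Conclusion

The multipacking inequality for optimal clusterings places Min-Sum-Radii on unweighted graphs in P, with or without outliers. For weighted graphs, the optimal exponent under the ETH is of order $1+\log W$. It becomes constant when centres may lie on edges.

We leave the following questions open.

1. Is there an algorithm of small polynomial degree for unweighted graphs, comparable to the $O(n^6)$ algorithm of [12] for broadcast domination?
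2. Is MSR polynomial on planar graphs with polynomially bounded integer edge lengths? Theorem 1.4 gives $n^{O(\log n)}$.
3. How short can the list in Theorem 4.1 be for a given bound on the number of cut balls?
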